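# Near-Optimal Age of Information for Many Flows in Multihop Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Age-optimal scheduling in multihop networks is well understood for one flow and links that do not interfere. We study many unicast flows that share unreliable, interfering links. We construct a causal policy that gives every flow $f$ an average age within a factor $2^{O(\log^* T_f)}$ of its target $T_f$, provided that the targets satisfy path-length and load conditions which are necessary up to an interference parameter. The loss does not otherwise depend on the route lengths, the number of flows, or the size of the network. As a consequence, joint routing and scheduling for weighted average age has a polynomial-time $2^{O(\log^*|I|)}$-approximation, where $|I|$ is the input length, when link success probabilities are bounded below by a constant. This holds in the physical (SINR) model with power control, and in disk graphs with arbitrary ranges under two-hop interference. The comparison is with all causal policies, and packet generation and arrival times are arbitrary.

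## I. Introduction

Monitoring and control applications need recent information about remote processes. The *age of information* [1] measures this. If the newest update held by a destination at time $t$ was generated at time $U(t)$, the age is $t-U(t)$.

Bedewy, Sun, and Shroff [2], [3] proved that, with exponential transmission times, the preemptive Last Generated First Served (LGFS) policy minimizes the age at all nodes of any multihop network. Their model has one flow and no interference, so links never compete. With several flows and interference, constant-factor guarantees are known for single-hop networks [4], [5]. Bounds for all-to-all multihop traffic were given in [7]. Tripathi, Talak, and Modiano [6] studied general multihop wireless networks, and identified low-complexity, near-optimal scheduling and routing as an open problem. The stationary randomized policies that they optimize can lose a factor proportional to the route length. Their other two policies are heuristics.

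The closest results concern delay. In wired networks, packets can be delivered in time $O(\text{congestion}+\text{dilation})$ [8], and sessions can be given delay $O(\text{distance}+1/\text{rate})$ [9]. For arbitrary disk graphs and for the SINR model, the multihop guarantees known to us lose polylogarithmic factors or more [11]–[14]. The wired proofs use the Lovász Local Lemma and need each transmission to affect a limited number of constraints. This fails when transmission ranges differ, because one long link can conflict with arbitrarily many mutually compatible short links.

In this paper we remove this obstacle, up to an iterated-logarithm loss. The contributions are as follows.

- We give a policy, Ordered Multiscale LGFS, under which each flow has age almost linear in its route length plus its update period (Theorem 1). The number of links that conflict with a given link may be unbounded.
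- For prescribed routes, we show that the policy approximates the age vector of any causal policy, for all flows simultaneously. A convex program selects parameters that nearly minimize the weighted average age (Theorem 2).
- For disk graphs and for the SINR model with power control, we obtain the same conclusion against policies that route and replicate packets freely, with a factor $2^{O(\log^*|I|)}$ (Theorem 3). To our knowledge, no approximation factor independent of the route length up to such a term was known for these problems.

Random delays at a hierarchy of time scales come from [8], and hierarchies of depth $\log^*$ appear in [10]. Our interference parameter is a form of the inductive and local independence numbers of [15], [16]. The SINR result uses the conflict graphs of Halldórsson and Tonoyan [17].

Two further ideas replace the Local Lemma. First, the *flows* are ordered so that each one disturbs few earlier flows on average along its route, and a flow reacts only to earlier flows. Second, a flow pauses whenever it would have been obstructed at *any* position in its current stretch of route, wherever its packet actually is. The pauses then carry no information about its random delay, so congestion caused by one flow does not bunch up the others.

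## II. Model and Formulation

### A. Notations and Definitions

Let $\log^*T$ be the least $i\ge1$ such that $i$ applications of $\log_2$ bring $T$ to at most $1$. We write $\Gamma(T)=2^{c\log^*T}$, where $c$ is a sufficiently large absolute constant. For a vector $x$ indexed by links and a set $S$ of links, $x(S)=\sum_{e\in S}x(e)$. A *route* is a simple directed path, and a *segment* is a nonempty contiguous part of a route.

### B. Network Model

The network is a directed graph $(\mathcal V,\mathcal L)$, and time is slotted. In each slot a set of links from a family $\mathcal A$ is activated. Each active link $e$ sends one packet, which is received with probability $p_e\ge p>0$, independently of everything else. The scheduler knows the $p_e$ and learns the outcomes.

**Definition 1.** Sets $N(e)\subseteq\mathcal L$ with $e\in N(e)$ form a *$\rho$-description* of $\mathcal A$ if:

1. a set $S$ of links belongs to $\mathcal A$ whenever $e'\notin N(e)$ for all distinct $e,e'\in S$;
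2. $|S\cap N(e)|\le\rho$ for all $S\in\mathcal A$ and $e\in\mathcal L$.

The *multiplicity* of a route $P$ is $\max_e|P\cap N(e)|$.

For example, take a conflict graph of inductive independence number $\rho$, and let $N(e)$ consist of $e$ and its neighbors on the appropriate side of the inductive order. Definition 1 places no bound on $|N(e)|$, or on the number of sets $N(v)$ that contain a given link. A route whose own links can be scheduled in $\chi$ slots has multiplicity at most $\rho\chi$.

### C. Scheduling Policy

There are $F$ flows. Each has a gateway node and a different destination node. Its packets have arbitrary given generation times in $\{0,1,\dots\}$, and reach the gateway at arbitrary given times no earlier than that, possibly out of order.

Let $\Pi$ be the set of causal policies. They may be centralized and randomized, and may store, drop, and replicate packets. Under *fixed routing*, each flow uses one prescribed route. Under *free routing*, it may use any links.

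### D. Performance Metric

Let $U_f(t)$ be the largest generation time among the packets of flow $f$ at its destination at time $t$, or $-1$ if there is none. The age is $\Delta_f(t)=t-U_f(t)$, and the average age under policy $\pi$ is
$$A_f^\pi=\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\mathbb E[\Delta_f(t)].$$
Define $U_f^0$, $\Delta_f^0$ and $A_f^0$ in the same way at the gateway. They do not depend on the policy, and $A_f^\pi\ge A_f^0$. For weights $w_f>0$, let $\mathrm{OPT}=\inf_{\pi\in\Pi}\sum_f w_fA_f^\pi$. We compare only with policies whose average ages are finite.

## III. Near-Optimality Results

We first describe the policy for given routes and targets. We then compare it with all causal policies, and finally treat free routing.

### A. Given Routes and Targets

Suppose that flow $f$ has a target $T_f$ and a probability distribution over routes of multiplicity at most $M$. Let $x_f(e)$ be the probability that its route contains $e$, and let $h_f=x_f(\mathcal L)$. Assume
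$$h_f\le T_f\quad\text{for all }f,\qquad\qquad \sum_f\frac{x_f(N(e))}{T_f}\le1\quad\text{for all }e.\tag{1}$$

**Scales.** Put $b=12+2\lceil\log_2M\rceil$ and $\kappa=24b$. Define
$$b_0=0,\quad b_1=b,\quad b_2=2b,\quad b_{n+1}=2^{b_{n-1}/2}\ \ (n\ge2),$$
$$B_n=2^{b_n},\qquad C_n=\kappa B_n,\qquad m_n=B_n/B_{n-1}.$$
Flow $f$ is in *class* $k$ if $B_k\le T_f<B_{k+1}$. Class $k$ has exclusive use of the slots $t\equiv2^k \pmod{2^{k+1}}$. The rest of the description concerns one class $k$.

**Order.** Number the flows of the class so that the link weights
$$\omega_f(e)=1+\sum_{g<f}\frac1{T_g}\sum_{v:\,e\in N(v)}x_g(v)\qquad\text{satisfy}\qquad\sum_e x_f(e)\,\omega_f(e)\le2h_f.\tag{2}$$
Lemma 2 shows that this is possible.

**Rounds.** A *step* is $\lceil1/p\rceil$ consecutive slots of the class, in which the same transmissions are repeated. A transmission therefore succeeds in a step with probability greater than $1/2$. A level-$0$ *round* is a *phase* of $2C_0+1$ steps. For $n\ge1$, a level-$n$ round consists of $64m_n$ *inner* rounds of level $n-1$, followed by a phase of $2C_n+1$ steps. The time of the class is divided into level-$k$ rounds.

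**Coins.** Each flow has one fair *coin* in each round. Suppose that the flow transmits in the phase of that round, with success probability $s>1/2$. Then its coin is $1$ if and only if the transmission succeeds and an independent toss of bias $1/(2s)$ comes up $1$. If the flow does not transmit in that phase, the coin is simply tossed.

**Cutting.** Suppose that a segment has link weights at least $1$ and total weight $W$. To *cut* it with capacity $B$, repeatedly remove the longest prefix of weight at most $B$, or remove the first link alone if its weight exceeds $B$. Any two consecutive pieces together weigh more than $B$, so there are fewer than $2W/B+1$ pieces.

**Holding.** In a level-$n$ round, each flow *holds* at most one segment, of at most $B_n$ links. Fix a flow $f$, and consider the links held in this round by the flows $g<f$, with repetitions. Let $L(e)$ be the number of them that lie in $N(e)$. Let $V(e)$ be the multiset of those links $v$ among them for which $e\in N(v)$.

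The next definition applies to every segment $w$ of a route of $f$ with at most $B_n$ links, whether or not $f$ holds it. We call $w$ *long* if it has at least two links.

**Definition 2.** For flow $f$ in a level-$n$ round:

- A link $e$ is *free* if $L(e)\le C_n$ and $L(v)\le C_n$ for all $v\in V(e)$.
- A single link is *clear*, and also *passable*, if it is free.
- A long segment $w$ is *clear* if all its links are free and $\sum_{e\in w}|V(e)|\le B_nC_n$. Its *pieces* are then obtained by cutting it with weights $1+|V(e)|/C_n$ and capacity $B_{n-1}$. There are at most $4m_n+1$ of them.
- An inner round is *good* for such a $w$ if **every** piece of $w$ is passable in that inner round and the coin of $f$ in that inner round is $1$.
- A long segment is *passable* if it is clear and at least $12m_n$ inner rounds are good for it.

Clearness is known at the start of a round, and passability at its end. Let $Q_f$ be the power of two in $[32T_f/B_k,\ 64T_f/B_k)$.

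> **Algorithm 1: Ordered Multiscale LGFS (actions of flow $f$).** At the start of each round, the flows choose their segments in increasing order.
>
> *Attempts* run back to back. Each lasts $8Q_f$ rounds of level $k$.
> 1. Draw a route $P$. If $\omega_f(P)>8T_f$, stay idle during this attempt.
> 2. Cut $P$ with weights $\omega_f$ and capacity $B_k$ into pieces $w_1,w_2,\dots$. Draw an offset $u$ uniformly from $\{0,\dots,Q_f-1\}$.
> 3. In each round hold $w_{j-u+1}$, where $j$ is the number of earlier rounds of this attempt in which the coin of $f$ was $1$.
>
> *When holding $w$ in a level-$n$ round:*
>
> 4. If $w$ is not clear, do nothing.
> 5. If $w$ is a single link, send over it, in one step of the phase, the freshest packet of $f$ at its origin node.
> 6. Otherwise let $w_1,w_2,\dots$ be the pieces of $w$. Draw an offset $u$ uniformly from $\{0,\dots,8m_n-1\}$. In each inner round hold $w_{j-u+1}$, where $j$ is the number of earlier inner rounds that were good for $w$.
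>
> Nothing is held when the index is out of range.

Lemma 3 assigns the transmissions of a phase to its steps. We write $A_f$ for the average age under this policy.

**Theorem 1.** *If (1) holds and all routes have multiplicity at most $M$, then for all packet generation and arrival times, and for every flow $f$,*
$$A_f\le A_f^0+\frac{\Gamma(T_f)\log_2(2M)}{p}\;T_f .$$

*Proof.* See Appendix A. ∎

The factor multiplying $T_f$ does not depend on the targets of other flows, on their number, or on how many links conflict with the links of $f$.

### B. Fixed Routing

Consider the following convex program. The variable $z_f\ge0$ is a network flow of value $\nu_f$ from the gateway of $f$ to its destination. Under fixed routing it is supported on the prescribed route.
$$\min\ \sum_f\frac{w_f}{\nu_f}\qquad\text{s.t.}\qquad z_f(\mathcal L)\le1\ \ \forall f,\qquad\sum_fz_f(N(e))\le\rho\ \ \forall e.\tag{3}$$

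**Theorem 2.** *Suppose that $\mathcal A$ has a $\rho$-description and that the prescribed routes have multiplicity at most $M$.*

*(a) For every $\pi\in\Pi$ there are targets for which Algorithm 1 satisfies, for all flows simultaneously,*
$$A_f\le\frac{3\,\Gamma(2\rho A_f^\pi)\,\rho\log_2(2M)}{p}\;A_f^\pi .$$

*(b) Given the description, targets can be computed in polynomial time for which*
$$\sum_fw_fA_f\le\frac{2^{O(\log^*|I|)}\rho\log_2(2M)}{p}\;\mathrm{OPT}.$$
*The policy uses polynomial computation per slot.*

*Proof.* See Appendix B. ∎

The dependence on $\rho$ is essentially unavoidable for efficient algorithms. Take $F$ one-hop flows on reliable links, with a fresh packet always available, unit weights, and a conflict graph $H$. Then $\rho\le F$ and $\mathrm{OPT}\le F\chi(H)$. The counting in Lemma 6 gives $\mathrm{OPT}\ge F^2/(2\alpha(H))$. Unless $\mathrm{NP}\subseteq\mathrm{ZPP}$, the cases $\chi(H)\le F^\varepsilon$ and $\alpha(H)\le F^\varepsilon$ cannot be distinguished in polynomial time [18]. Hence $\mathrm{OPT}$ cannot be estimated within a factor $\rho^{1-\varepsilon}$ for any fixed $\varepsilon>0$.

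### C. Free Routing in Geometric Networks

We consider two standard models with nodes in the plane.

*Disk model.* Each node has a closed disk of arbitrary radius centered at it. Two nodes are adjacent, with links in both directions, if their disks meet. A set of links is in $\mathcal A$ if no two of its links have equal or adjacent endpoints. This is two-hop interference.

*SINR model.* The links are all ordered pairs of nodes within some maximum distance, which may be infinite. Link $e$ has sender $s_e$, receiver $r_e$, and length $\ell_e$. A set $S$ is in $\mathcal A$ if there are powers $P_e>0$ such that
$$P_e\,\ell_e^{-\alpha}\ \ge\ \beta\Big(N_0+\sum_{e'\in S\setminus\{e\}}P_{e'}\,|s_{e'}-r_e|^{-\alpha}\Big)\qquad\text{for all }e\in S.$$
Here $\alpha>2$, $\beta>1$ and $N_0\ge0$ are constants. Let $\Lambda$ be the ratio of the largest to the smallest link length.

**Theorem 3.** *Consider free routing. Let $\lambda=1$ in the disk model and $\lambda=\log^*\Lambda$ in the SINR model.*

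*(a) For every $\pi\in\Pi$ there are route distributions and targets for which Algorithm 1 satisfies, for all flows simultaneously,*
$$A_f\le 2^{O(\log^*(\lambda A_f^\pi))}\,\frac{\lambda^2}{p}\;A_f^\pi .$$

*(b) Route distributions and targets can be computed in polynomial time for which*
$$\sum_fw_fA_f\le\frac{2^{O(\log^*|I|)}}{p}\;\mathrm{OPT}.$$

*Proof.* See Appendix C. ∎

Theorem 3 makes no assumption on node placement, density, or routes. In the SINR model, the competing policy may also choose its powers afresh in every slot.

## IV. Conclusion

We have shown that the ages achievable by many flows in a multihop wireless network are determined by the path-length and load constraints in (3), up to the factors stated above. In the disk and SINR models, for fixed $p$, the gap is $2^{O(\log^*|I|)}$, and it is attained in polynomial time.

The result has limits. The factor is not a constant, and the constants in the proof are large. The policy is centralized, the flows are unicast, and unreliable links cost a factor $1/p$. Outside the geometric models, routes of multiplicity $M$ cost a factor $\log_2(2M)$. We do not know whether a constant factor is possible.

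## Appendix A: Proof of Theorem 1

Put $d_n=\min(M,B_n)$ and $E_n=C_n/d_n$. The scales satisfy
$$B_1\ge\max(2^{12},\kappa),\qquad m_n\ge b_{n+1}\ \ (n\ge1),\qquad E_n\ge12\,b_{n+2}\ \ (n\ge0).\tag{4}$$
To check this, note first that $b_{n+1}\ge2b_n$ for all $n$. For $n=2$ this is $2^{b/2}\ge4b$, and for $n\ge3$ the ratio is $2^{(b_{n-1}-b_{n-2})/2}$. Hence $m_n\ge B_{n-1}\ge b_{n+1}$ for $n\ge2$, while $m_1=2^b\ge b_2$. Also $E_0=\kappa=12b_2$. For $n\ge1$ we have $M\le\sqrt{B_n}$, so $E_n\ge\kappa\sqrt{B_n}=\kappa b_{n+2}$.

Fix a class $k$. Given the history, the coins of each phase are independent and fair. We may therefore regard all coins, offsets, and routes as independent variables drawn in advance, each belonging to one flow.

The *past* of a round consists of the variables of the rounds and attempts that have already ended, together with the routes and offsets of the attempts and higher-level rounds that contain it. The past determines all holdings in the round. Definition 2 and induction on the flow number give two facts.

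- **(D1)** The holdings of flow $f$ depend only on the variables of flows $g\le f$.
- **(D2)** Whether a given segment is clear or passable for $f$, and whether an inner round is good for it, depend only on the holdings of flows $g<f$ and on the coins of $f$. They do not depend on the offsets of $f$.

The main step is the following lemma.

**Lemma 1.** *Let $n\ge1$ and condition on the past of a level-$n$ round. If a long segment $w$ is clear for $f$ in this round, then it fails to be passable with probability at most $B_{n+1}^{-6}$.*

We first establish four supporting lemmas.

**Lemma 2.** *The flows can be numbered, in polynomial time, so that (2) holds.*

*Proof.* Let $a(g,f)=\sum_vx_g(v)\,x_f(N(v))$. For any nonempty set $S$ of flows, (1) gives
$$\sum_{f\in S}\frac1{T_f}\sum_{g\in S}\frac{a(g,f)}{T_g}=\sum_{g\in S}\frac1{T_g}\sum_vx_g(v)\sum_{f\in S}\frac{x_f(N(v))}{T_f}\le\sum_{g\in S}\frac{h_g}{T_g}.$$
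So some $f\in S$ has $\sum_{g\in S}a(g,f)/T_g\le h_f$. Put it last, and repeat with $S\setminus\{f\}$. Since $\sum_ex_f(e)\omega_f(e)=h_f+\sum_{g<f}a(g,f)/T_g$, this proves (2). ∎

**Lemma 3.** *The transmissions of a level-$n$ phase can be divided among its $2C_n+1$ steps so that each step uses distinct links forming a set in $\mathcal A$.*

*Proof.* Each flow makes at most one transmission in the phase. Suppose that flow $g$ transmits on $v$. Let $f$ be the last flow that transmits on a link $e\in N(v)$. Then $f\ge g$, since $v\in N(v)$. Either $f=g$ and $e=v$, or $v\in V(e)$ for flow $f$. As $e$ is free for $f$, in both cases the flows before $f$ hold at most $C_n$ links in $N(v)$. Hence at most $C_n+1$ transmissions, including that of $g$, use links in $N(v)$.

Join two transmissions if the link of one lies in the set $N(\cdot)$ of the other. Every subgraph of this graph has average degree at most $2C_n$. It can therefore be colored greedily with $2C_n+1$ colors. Each color class is in $\mathcal A$ by Definition 1. ∎

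**Lemma 4.** *Suppose that $f$ holds $w$ in a round, that $w$ is passable, and that the coin of $f$ is $1$. Then at the end of the round, the last node of $w$ has a packet at least as fresh as the one the first node had at the start.*

*Proof.* Use induction on the level. For a single link, a coin equal to $1$ implies a successful transmission. For a long segment, piece $w_i$ is held during the $(u+i)$-th good inner round. There it is passable and the coin is $1$. Since $u+i\le(8m_n-1)+(4m_n+1)=12m_n$, all these rounds exist, and they occur in the order of the pieces. ∎

**Lemma 5.** *Fix a level-$n$ round, a flow $f$, and disjoint segments of a route of $f$. Suppose that each has at most $B_n$ links, and let $W$ be their union. Let $(\mathcal G_g)$ be a filtration such that the holding of each flow $g<f$ is $\mathcal G_g$-measurable and*
$$\mathbb P[\,g\text{ holds link }v\mid\mathcal G_{g-1}]\le\mu_g(v)$$
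*for constants $\mu_g(v)$. Put*
$$\bar L(e)=\sum_{g<f}\mu_g(N(e)),\qquad\bar V(e)=\sum_{g<f}\ \sum_{v:\,e\in N(v)}\mu_g(v).$$
*Assume that:*

1. *for each $e\in W$, we have $\bar L(e)\le C_n/8$, and also $\bar L(v)\le C_n/8$ whenever $e\in N(v)$ and $\mu_g(v)>0$ for some $g<f$;*
2. *$\bar V(w)\le B_nC_n/8$ for each of the long segments $w$.*

*Then some segment fails to be clear with probability at most $\big(2|W|+3\bar V(W)\big)B_{n+2}^{-12}$.*

*Proof.* For $X\in[0,1]$ we have $\mathbb E[\exp X]\le\exp(2\,\mathbb EX)$, and the same holds conditionally.

Each earlier flow contributes at most $d_n$ to $L(v)$. Take conditional expectations from the last flow back to the first. If $\bar L(v)\le C_n/8$, this gives $\mathbb E[\exp(L(v)/d_n)]\le\exp(E_n/4)$. Hence
$$\mathbb P[L(v)>C_n]\le\exp(-3E_n/4).$$
Now insert the indicator that $g$ holds $v$. The factor belonging to flow $g$ is then at most $3\mu_g(v)$, and the other factors are bounded as before. So
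$$\mathbb P[\,g\text{ holds }v,\ L(v)>C_n]\le3\mu_g(v)\exp(-3E_n/4).$$
A union bound shows that $e\in W$ fails to be free with probability at most $(1+3\bar V(e))\exp(-3E_n/4)$.

Next let $w$ be one of the long segments. An earlier flow holds at most $B_n$ links $v$, and each has $|w\cap N(v)|\le d_n$. So it contributes at most $B_nd_n$ to $\sum_{e\in w}|V(e)|$. By assumption 2 and the same exponential bound, this sum exceeds $B_nC_n$ with probability at most $\exp(-3E_n/4)$.

Add these probabilities. By (4), $\exp(-3E_n/4)\le\exp(-9b_{n+2})\le B_{n+2}^{-12}$. ∎

*Proof of Lemma 1.* We use induction on $n$ and write $m=m_n$. Call an inner round *obstructed* if some piece of $w$ is not clear in it.

*Step 1: obstruction is unlikely.* Fix an inner round. Let $\mathcal G_g$ be generated by the past of the outer round and all variables of the flows up to $g$. A flow $g$ can hold a link $v$ in the inner round only if it holds $v$ in the outer round. In that case, (D1) and (D2) show that its counter $j$ in line 6 is determined by $\mathcal G_{g-1}$ and its own coins. Its offset is independent of these, and uniform on $8m$ values. We may therefore take $\mu_g(v)=1/(8m)$ for the links that $g$ holds in the outer round, and $\mu_g(v)=0$ otherwise.

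With $L$ and $V$ referring to the outer round, we get $\bar L=L/(8m)$ and $\bar V=|V|/(8m)$. Since $w$ is clear and $C_n/m=C_{n-1}$, assumption 1 of Lemma 5 holds at level $n-1$. A long piece has $\sum|V(e)|\le B_{n-1}C_n$ by the cutting rule, which gives assumption 2. Moreover, $|w|\le B_n$ and $\bar V(w)\le B_nC_{n-1}/8$.

By Lemma 5, the inner round is obstructed with probability at most $\kappa B_n^2B_{n+1}^{-12}$. There are $64m\le64B_n$ inner rounds. By (4), the probability that any of them is obstructed is at most $B_{n+1}^{-7}$.

*Step 2: unobstructed rounds are often good.* Let $Y_i=1$ if the $i$-th inner round is obstructed or good for $w$, and $Y_i=0$ otherwise. Condition on the past of this inner round, which determines $Y_1,\dots,Y_{i-1}$ and whether the round is obstructed.

Suppose it is not obstructed. Then the pieces that are single links are passable. If $n=1$, there are no other pieces. If $n\ge2$, each of the at most $B_n$ long pieces fails to be passable with probability at most $B_n^{-6}$, by induction. The coin is fair, so $Y_i=1$ with conditional probability at least $1/2-B_n^{-5}\ge0.45$.

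The Azuma–Hoeffding inequality and (4) now give
$$\mathbb P\Big[\sum_{i=1}^{64m}Y_i<12m\Big]\le\exp\Big(-\frac{2(16.8m)^2}{64m}\Big)\le\exp(-8m)\le B_{n+1}^{-11}.$$
If no inner round is obstructed and $\sum_iY_i\ge12m$, then $w$ is passable. Finally, $B_{n+1}^{-7}+B_{n+1}^{-11}\le B_{n+1}^{-6}$. ∎

*Proof of Theorem 1.* Let $f$ be in class $k$, and write $B=B_{k+1}$.

*Step 1: faulty rounds.* Call a level-$k$ round *faulty* if $f$ is not idle and some piece of its current route is not passable. Condition on that route $P$, which has $\omega_f(P)\le8T_f<8B$.

At level $k$, the holding of each flow depends only on its own route, offset, and coins. Lemma 5 therefore applies with
$$\mu_g(v)=\frac{x_g(v)}{Q_g}\le\frac{B_k\,x_g(v)}{32\,T_g}.$$
Indeed, (1) gives $\bar L\le B_k/32\le C_k/8$ for every link. Also $\bar V(e)\le B_k\,\omega_f(e)/32$, so each long piece has $\bar V\le B_k^2/32$, and $\bar V(P)\le B^2/4$. By Lemmas 5 and 1, the round is faulty with probability at most
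$$(16B+B^2)B^{-12}+8B\cdot B^{-6}\le B^{-4}.$$

*Step 2: attempts.* Call an attempt *wasted* if $f$ is idle, or if fewer than $2Q_f$ of its $8Q_f$ level-$k$ coins equal $1$. By (2) and Markov's inequality, $f$ is idle with probability at most $1/4$. By Hoeffding's inequality, the second event has probability at most $\exp(-Q_f)\le\exp(-32)$. So attempts are wasted independently, each with probability at most $1/3$.

Call an attempt *successful* if it is not wasted and contains no faulty round. Its route has at most $16T_f/B_k+1\le Q_f$ pieces, and $u<Q_f$. Hence each piece is held, in order, in a round where it is passable and the coin is $1$. By Lemma 4, the destination then receives a packet at least as fresh as the one at the gateway when the attempt began.

*Step 3: runs of failures.* Divide the level-$k$ rounds into *frames* of $\Phi=\max_g8Q_g<512B$ rounds, the maximum being over the class. All $Q_g$ are powers of two, so every attempt lies in one frame, and different frames are independent.

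A frame contains $K=\Phi/(8Q_f)$ attempts of $f$. It contains a faulty round with probability at most $q=\Phi B^{-4}$. By (4), $Kq\le\Phi^2B^{-4}\le1/64$.

Let $Z(t)$ be the number of consecutive unsuccessful attempts immediately before the attempt containing time $t$.

- If $z\le3K$, then $z$ consecutive attempts meet at most four frames. So $\mathbb P[Z(t)\ge z]\le3^{-z}+4q$.
- If $z>3K$, they cover at least $z/K-2$ whole frames. So $\mathbb P[Z(t)\ge z]\le\gamma^{z/K-2}$, where $\gamma=q+3^{-K}<0.35$.

The sum of these bounds over $z\ge1$ is at most
$$\frac12+12Kq+\frac{K\gamma}{1-\gamma}\le2.$$
Thus there is one random variable $Z^*$, with $\mathbb EZ^*\le2$, that stochastically dominates every $Z(t)$.

*Step 4: the age.* Let $\tau_n$ be the number of steps in a level-$n$ round. Then $\tau_0\le3\kappa$ and $\tau_n\le64m_n\tau_{n-1}+3\kappa B_n$, so $\tau_n\le3\kappa\,65^nB_n$. An attempt spans
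$$D=8Q_f\,\tau_k\lceil1/p\rceil\,2^{k+1}=O\big(\kappa\,130^k\,T_f/p\big)$$
slots of real time.

Extend $U_f^0$ by $U_f^0(s)=s$ for $s<0$. It remains nondecreasing, and $\Delta_f^0(s)=0$ for $s<0$. Step 2 gives $U_f(t)\ge U_f^0\big(t-(Z(t)+2)D\big)$. This also holds if no attempt has yet succeeded, since the argument is then negative. The function $U_f^0$ is given and nondecreasing, so
$$\mathbb E\,\Delta_f(t)\le\mathbb E\big[(Z^*+2)D\big]+\mathbb E\,\Delta_f^0\big(t-(Z^*+2)D\big).$$
Averaging over $t$ yields $A_f\le A_f^0+4D$.

Finally, $\kappa=O(\log_2(2M))$. Since $b_{n+2}=2^{b_n/2}$ for $n\ge1$, and $B_k\le T_f$, we have $k=O(\log^*T_f)$. This proves the theorem. ∎

## Appendix B: Proof of Theorem 2

The key step is a lower bound that holds under both fixed and free routing.

**Lemma 6.** *For every $\pi\in\Pi$, program (3) has a feasible point with $\nu_f\ge1/(2A_f^\pi)$ for all $f$.*

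*Proof.* Fix a sample path and a flow $f$. Let $t_0=0$, and let $t_i$ be the first time at which $U_f\ge t_{i-1}$. For $t_{i-1}\le t<t_i$ we have $\Delta_f(t)\ge t-t_{i-1}+1$. So such an interval of length $y$ contributes at least $y^2/2$ to the sum of the ages.

Let $J_f$ be the number of these intervals completed by time $T$. The Cauchy–Schwarz inequality gives
$$\sum_{t<T}\Delta_f(t)\ge\frac{T^2}{2(J_f+1)}.$$
By Jensen's inequality, $\liminf_T\mathbb EJ_f/T\ge1/(2A_f^\pi)$.

The packet delivered at $t_i$ was generated no earlier than $t_{i-1}$. It therefore crossed some route in distinct slots of $[t_{i-1},t_i)$. Select one such route for each completed interval. Let $z_f(e)$ be the expected number of selected routes containing $e$, divided by $T$. This is a network flow of value $\mathbb EJ_f/T$.

Each slot contains at most one selected transmission of flow $f$, so $z_f(\mathcal L)\le1$. Each slot contains at most $\rho$ transmissions on $N(e)$, so $\sum_fz_f(N(e))\le\rho$. Take a limit point as $T\to\infty$. ∎

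*Proof of Theorem 2.* For any feasible point of (3), the targets $T_f=\rho/\nu_f$ satisfy (1). For part (a), use the point from Lemma 6, so that $T_f\le2\rho A_f^\pi$. Then apply Theorem 1 together with $A_f^0\le A_f^\pi$.

For part (b), solve (3) within a factor of $2$. Lemma 6 gives $\sum_fw_f/\nu_f\le4\,\mathrm{OPT}$, and also $\sum_fw_fA_f^0\le\mathrm{OPT}$. Sending $1/(F|\mathcal V|)$ along one route for each flow is feasible. Hence
$$\frac1{\nu_f}\le\frac{2F|\mathcal V|\sum_gw_g}{w_f},$$
so $\log^*T_f=O(\log^*|I|)$. Theorem 1 gives the stated bound.

The segments whose passability flow $f$ must evaluate come from repeatedly cutting its current route. They are disjoint within each level, so there are at most $|\mathcal V|$ per level. All counters have polynomially many bits. The computation per slot is therefore polynomial. ∎

## Appendix C: Proof of Theorem 3

The key step is to replace arbitrary routes by routes of small multiplicity.

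**Lemma 7.** *In both models, $\mathcal A$ has a $\rho$-description with $\rho=O(\lambda)$ and the following property. From any route $P$, one can compute a route $P'$ with the same ends such that $|P'|\le|P|$, the multiplicity of $P'$ is $O(\lambda)$, and*
$$|P'\cap N(e)|\le4\,|P\cap N(e)|\qquad\text{for all }e.\tag{5}$$

*Proof for the disk model.* For a link $e$, let $r$ be the larger radius of its two endpoints, and let $o$ be the position of that endpoint. Let $X(e)$ be the set of nodes whose disks have radius at least $r$ and come within distance $5r$ of $o$. Let $N(e)$ be the set of links with an endpoint in $X(e)$.

Suppose that $e'$ conflicts with $e$ and has an endpoint of radius at least $r$. Both disks of $e$ lie within $3r$ of $o$, so some disk of $e'$ comes within $3r$ of $o$. If this disk has radius at least $r$, its node is in $X(e)$. Otherwise it lies within $5r$ of $o$, and the other endpoint of $e'$ is in $X(e)$. This proves condition 1 of Definition 1.

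Compatible links in $N(e)$ give disjoint disks of nodes in $X(e)$. Each of these contains a disk of radius $r$ lying within $7r$ of $o$. Comparing areas gives condition 2 with $\rho=49$.

Let $P'$ be a shortest path between the ends of $P$ in the graph induced by the nodes of $P$. Its nonconsecutive nodes are not adjacent, so links of $P'$ that are at least three positions apart are compatible. Its multiplicity is therefore at most $3\rho$.

Each link of $P'\cap N(e)$ has an endpoint in $X(e)$. Charge it to a link of $P$ at that endpoint, which lies in $N(e)$. Each link of $P$ is charged at most four times, which proves (5).

*Proof for the SINR model.* Let $d(e,e')$ be the least distance between an endpoint of $e$ and an endpoint of $e'$. Call a set of links *separated* if any two of them satisfy $d(e,e')>\min(\ell_e,\ell_{e'})$. We use two results from [17], the second combined with signal strengthening [19].

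- There is a positive nondecreasing function $\varphi$, of polylogarithmic growth and depending only on $\alpha$ and $\beta$, with the following property. A set is in $\mathcal A$ if any two of its links with $\ell_e\le\ell_{e'}$ satisfy $d(e,e')>\ell_e\,\varphi(\ell_{e'}/\ell_e)$.
- Every set in $\mathcal A$ is a union of $O(1)$ separated sets.

Define
$$N(e)=\{e':\ \ell_{e'}\ge\ell_e,\ \ d(e,e')\le\ell_e\,\varphi(\ell_{e'}/\ell_e)\}.$$
The first result gives condition 1 of Definition 1.

A separated set has $O(\log^*\Lambda)$ links in $N(e)$. We recall the argument from [17]. Let $y_1\le y_2\le\cdots$ be the lengths of these links divided by $\ell_e$. Separation and the triangle inequality give $y_i<1+2\varphi(y_{i+1})$. For a large constant $y_0$, this leaves $O(\log^*\Lambda)$ values between $y_0$ and $\Lambda$. The links with $y_i\le y_0$ have endpoints within $O(\ell_e)$ of $e$ and more than $\ell_e$ apart, so there are $O(1)$ of them. With the second result, this proves condition 2 with $\rho=O(\log^*\Lambda)$.

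Now let $P$ be a route. For each node $a$ of $P$, let $e_a$ be the longest link of $P$ at $a$, and let $R_a$ be its length. Join two nodes $a,a'$ of $P$ if $|a-a'|\le\min(R_a,R_{a'})$. These pairs are links of the network, and they include the links of $P$. Let $P'$ be a shortest path between the ends of $P$ in this graph.

Every link of $P'$ at a node $a$ has length at most $R_a$. Nonconsecutive nodes $a,a'$ of $P'$ satisfy $|a-a'|>\min(R_a,R_{a'})$. Taking every third link therefore splits $P'$ into three separated sets, so its multiplicity is $O(\log^*\Lambda)$.

Finally, let $e'\in P'\cap N(e)$, and let $a$ be the endpoint of $e'$ nearest to $e$. Then $R_a\ge\ell_{e'}\ge\ell_e$, and
$$d(e,e_a)\le d(e,e')\le\ell_e\,\varphi(R_a/\ell_e).$$
So $e_a\in N(e)$. Charge $e'$ to $e_a$. Each link of $P$ is charged at most four times, which proves (5). ∎

*Proof of Theorem 3.* Take a feasible point of (3) under free routing. For part (a), use the point from Lemma 6. For part (b), use a $2$-approximate solution.

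Decompose each $z_f$ into at most $|\mathcal L|$ routes, discarding cycles, and normalize by $\nu_f$. Replace every route $P$ by the route $P'$ of Lemma 7. The resulting distributions satisfy
$$h_f\le\frac1{\nu_f},\qquad\sum_f\nu_f\,x_f(N(e))\le4\rho .$$
Hence $T_f=4\rho/\nu_f$ satisfies (1), with $\rho=O(\lambda)$ and $M=O(\lambda)$. Both parts now follow from Theorem 1, as in Appendix B. For part (b), we also use $\log^*\Lambda=O(\log^*|I|)$. ∎

## References

[1] S. Kaul, R. Yates, and M. Gruteser, "Real-time status: How often should one update?" *IEEE INFOCOM*, 2012.

[2] A. M. Bedewy, Y. Sun, and N. B. Shroff, "Age-optimal information updates in multihop networks," *IEEE ISIT*, 2017; arXiv:1701.05711.

[3] A. M. Bedewy, Y. Sun, and N. B. Shroff, "The age of information in multihop networks," *IEEE/ACM Trans. Netw.*, 2019.

[4] I. Kadota, A. Sinha, E. Uysal-Biyikoglu, R. Singh, and E. Modiano, "Scheduling policies for minimizing age of information in broadcast wireless networks," *IEEE/ACM Trans. Netw.*, 2018.

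[5] R. Talak, S. Karaman, and E. Modiano, "Optimizing information freshness in wireless networks under general interference constraints," arXiv:1803.06467.

[6] V. Tripathi, R. Talak, and E. Modiano, "Information freshness in multi-hop wireless networks," *IEEE/ACM Trans. Netw.*, 2023; arXiv:2111.09217.

[7] S. Farazi, A. G. Klein, and D. R. Brown, "Fundamental bounds on the age of information in multi-hop global status update networks," *J. Commun. Netw.*, 2019.

[8] F. T. Leighton, B. M. Maggs, and S. B. Rao, "Packet routing and job-shop scheduling in O(congestion + dilation) steps," *Combinatorica*, 1994.

[9] M. Andrews, A. Fernández, M. Harchol-Balter, T. Leighton, and L. Zhang, "General dynamic routing with per-packet delay guarantees of O(distance + 1/session rate)," *SIAM J. Comput.*, 2000.

[10] Y. Rabani and É. Tardos, "Distributed packet switching in arbitrary networks," *ACM STOC*, 1996.

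[11] V. S. A. Kumar, M. V. Marathe, S. Parthasarathy, and A. Srinivasan, "End-to-end packet-scheduling in wireless ad-hoc networks," *ACM-SIAM SODA*, 2004.

[12] D. Chafekar, V. S. A. Kumar, M. V. Marathe, S. Parthasarathy, and A. Srinivasan, "Cross-layer latency minimization in wireless networks with SINR constraints," *ACM MobiHoc*, 2007.

[13] T. Kesselheim, "Dynamic packet scheduling in wireless networks," *ACM PODC*, 2012; arXiv:1203.1226.

[14] G. Pei, S. Parthasarathy, A. Srinivasan, and A. K. S. Vullikanti, "Approximation algorithms for throughput maximization in wireless networks with delay constraints," *IEEE/ACM Trans. Netw.*, 2013.

[15] Y. Ye and A. Borodin, "Elimination graphs," *ACM Trans. Algorithms*, 2012.

[16] P.-J. Wan, "Multiflows in multihop wireless networks," *ACM MobiHoc*, 2009.

[17] M. M. Halldórsson and T. Tonoyan, "How well can graphs represent wireless interference?" *ACM STOC*, 2015; arXiv:1411.1263.

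[18] U. Feige and J. Kilian, "Zero knowledge and the chromatic number," *J. Comput. Syst. Sci.*, 1998.

[19] M. M. Halldórsson and R. Wattenhofer, "Wireless communication is in APX," *ICALP*, 2009.
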